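\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}

\newcommand{\uhp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Stable polynomials in the ball: a short proof]{A short proof of the local
description of stable polynomials in the unit ball of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese, Pascoe, and Sola classified the germs of analytic curves that touch the
unit ball of $\C^2$ without entering it. We give a short proof of their
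theorem. A formula for the differential of the defining function along the
curve reduces the problem to the sign of the real part of one power series on
finitely many rays. A sum over roots of unity then completes the
classification. The reduction also explains why the answer has the same form
as in the half-plane setting.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial is called stable with respect to a domain if it has no zeros
there. To decide which rational functions with a given stable denominator are
bounded, one must know how the zero set of the denominator approaches the
boundary. For the bidisk this was worked out in \cite{BKPS}, and the
description of the bounded quotients was completed in \cite{Kollar}. For the
unit ball in $\C^2$ the local theory is due to Knese, Pascoe, and Sola
\cite{KPS}. In this note we give a simpler proof of their main theorem, using
only power series and calculus.

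A Cayley transform replaces the ball by the Siegel half-space
\[
U_2=\{(z,w)\in\C^2:\Im w>|z|^2\}
\]
and moves a given boundary point to $(0,0)$. If a polynomial is stable with
respect to $U_2$, each branch of its zero set through $(0,0)$ has an injective
Puiseux parametrization
\[
t\mapsto (ct^M,\phi(t)),\qquad M\in\N=\{1,2,\dots\},\quad |c|=1,\quad \phi\in\C\{t\}.
\]
Here $\C\{t\}$ is the ring of convergent power series, and $\R\{t\}$ will
denote the subring with real coefficients. All statements about curves refer to
sufficiently small values of the parameter. Thus the curve above \emph{avoids}
$U_2$ when
\[
G=|t|^{2M}-\Im\phi(t)\geq 0\quad\text{for all small } t\in\C.
\]

The leading term of $\phi$ decides whether this holds, unless that term has
degree $2M$ and a coefficient of modulus one \cite[Proposition 1.3]{KPS}. In
the remaining case we may rotate $t$ so that $\phi(t)=it^{2M}+o(t^{2M})$. The
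answer is then expressed through the curves
\begin{equation}\label{gamma}
\gamma_L(s)=\left(cs^Me^{ML(s)},\ is^{2M}+2Mi\int_{[0,s]}x^{2M}L'(x)\,dx\right),
\end{equation}
where $L\in\C\{s\}$ and $L(0)=0$. The following is Theorem 1.5 of \cite{KPS}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Fix $M\in\N$ and $|c|=1$. Let $\phi\in\C\{t\}$ satisfy
$\phi(t)=it^{2M}+o(t^{2M})$, and suppose that $t\mapsto(ct^M,\phi(t))$ is
injective and avoids $U_2$. Then an analytic change of parameter turns this
curve into $\gamma_L$ for some $L\in\C\{s\}$ with $L(0)=0$, and exactly one of
the following holds.
\begin{enumerate}
\item \textup{(Curve type)} $M=1$ and $L\in i\R\{s\}$. The curve meets
$\partial U_2$ in a real analytic arc, the image of the real $s$-axis.
\item \textup{(Isolated type)} There are $K\in\N$, a real polynomial $A_0$ of
degree less than $2K$, and $L_1\in\C\{s\}$ with $\Re L_1(0)>0$ such that
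\[
L(s)=iA_0(s^M)+s^{2MK}L_1(s).
\]
The curve meets $\partial U_2$ only at $(0,0)$.
\end{enumerate}
Conversely, if $L(0)=0$ and $M,L$ are as in \textup{(1)} or \textup{(2)}, then
$\gamma_L$ avoids $U_2$. If $M\geq2$ and $L$ is a function of $s^M$, then
$\gamma_L$ is not injective.
\end{restatable}

The restriction $M\geq 2$ in the last sentence is tacit in \cite{KPS}. For
$M=1$ every $\gamma_L$ is injective.

The proof in \cite[Section 3.3]{KPS} locates the critical points of $G$ on
circles, which fill finitely many arcs, and computes the leading term of $G$
along each arc. A priori the orders of these terms may differ or be infinite.
They are reconciled by a case analysis that uses Lagrange inversion and a lemma
on roots of unity. Vavitsas \cite{V} has since found another route to part of
the theorem: a branch with non-isolated boundary points is smooth and meets the
boundary in a smooth arc. (See also \cite{VWZ} for zero sets that are graphs.)
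He averages the branch over its conjugates, derives a normal form from the
implicit function theorem, and estimates the remainder. That argument does not
give the description in terms of $L$.

From \cite{KPS} we keep the parameter $s$, which the statement requires, and
the idea of testing $G$ at extremal points. However, we never expand $G$.
Instead, an exact formula for $dG$ gives the following criterion.

\begin{restatable}{theorem}{raythm}\label{thm:rays}
Fix $M\in\N$ and $|c|=1$, and let $L\in\C\{s\}$ with $L(0)=0$. Then $\gamma_L$
avoids $U_2$ if and only if
\[
\Re L(s)\geq0\quad\text{for all small $s$ with } s^M\in\R. \tag{$*$}
\]
In that case, $\gamma_L(s)\in\partial U_2$ if and only if $s^M\in\R$ and
$\Re L(s)=0$.
\end{restatable}

Condition $(*)$ says that the curve $s\mapsto(s^M,-iL(s))$ avoids
$\R\times\uhp$, where $\uhp$ is the upper half-plane. This accounts for the
resemblance, noted in \cite{KPS}, between Theorem \ref{thm:main} and the local
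theory for $\R\times\uhp$.

Theorem \ref{thm:rays} can be extracted from the expansions in \cite{KPS}; our
contribution is a direct proof that makes them unnecessary. The way we use a
minimum over a closed disk is borrowed from the Clunie--Jack lemma \cite{Jack}.
The series satisfying $(*)$ are known from \cite[Proposition 3.3]{Knese}, which
builds on \cite{BKPS}. We rederive their form in a few lines by summing over
roots of unity, a device that also appears in \cite{V}. None of the cited
results is used in our proofs.

Sections \ref{sec:rays} and \ref{sec:types} contain the whole proof of Theorem
\ref{thm:main}. Section \ref{sec:lower} is a supplement, in which the same
argument gives a sharp lower bound for $G$.

\tableofcontents

\section{Reduction to rays}\label{sec:rays}

Let $L\in\C\{s\}$ with $L(0)=0$, and put $t=se^{L(s)}$. Both $s$ and $t$ are
local coordinates at $0$, and we pass freely between them. Write
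$\gamma_L=(ct^M,w)$. Differentiating $t$ and the second component of
\eqref{gamma}, we get
\begin{equation}\label{dw}
\frac{dt}{t}=\bigl(1+sL'(s)\bigr)\frac{ds}{s},
\qquad
dw=2Mi\,s^{2M}\,\frac{dt}{t}.
\end{equation}
The function $G=|t|^{2M}-\Im w$ is negative exactly when $\gamma_L(s)\in U_2$,
and zero exactly when $\gamma_L(s)\in\partial U_2$. Since
$d|t|^{2M}=2M|t|^{2M}\Re(dt/t)$, we have for $t\neq0$
\begin{equation}\label{dG}
dG=2M\Re\left[\bigl(|t|^{2M}-s^{2M}\bigr)\frac{dt}{t}\right].
\end{equation}

By the \emph{rays} we mean the $2M$ half-lines $s=r\omega$, $r>0$, where
$\omega^{2M}=1$. Their union is the set where $s^{2M}>0$, that is, where $s^M$
is real and non-zero.

\raythm*

\begin{proof}
\textbf{Step 1.} \emph{On each ray, near $0$, the functions $G$ and $\Re L$
have the same sign (positive, negative, or zero).}

At $s=r\omega$ we have $s^{2M}=r^{2M}$ and $|t|=re^{\Re L(s)}$, so \eqref{dw}
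and \eqref{dG} give
\begin{equation}\label{radial}
\frac{dG}{dr}=2Mr^{2M-1}\bigl(e^{2M\Re L(s)}-1\bigr)\Re\bigl(1+sL'(s)\bigr).
\end{equation}
The last factor is positive for small $r$, so $dG/dr$ has the sign of
$\Re L(r\omega)$. This sign is constant for small $r>0$, because
$\Re L(r\omega)$ is a convergent power series in $r$. As $G(0)=0$, it is also
the sign of $G$.

\smallskip
Now fix a closed disk $D=\{|t|\leq\epsilon\}$ so small that Step 1 applies
throughout $D$.

\smallskip
\textbf{Step 2.} \emph{If $G$ attains its minimum over $D$ at $t\neq0$, then
the corresponding point $s$ lies on a ray.}

We stay in $D$ if we rotate $t$ in either direction or move it toward $0$.
Hence $dG\geq0$ in the three directions $dt/t=i,\,-i,\,-1$. By \eqref{dG}, the
number $|t|^{2M}-s^{2M}$ is therefore real and non-positive. Thus
$s^{2M}\geq|t|^{2M}>0$.

\smallskip
If $G\geq0$ near $0$, then $(*)$ holds by Step 1. Conversely, assume $(*)$.
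Then $G\geq0$ on the rays in $D$ by Step 1, so $\min_DG=0$ by Step 2, and
$\gamma_L$ avoids $U_2$. In this case every zero of $G$ in $D$ is a minimum
point, so $s^M\in\R$ there by Step 2. Among the points with $s^M\in\R$, Step 1
shows that $G$ and $\Re L$ have the same zeros.
\end{proof}

\section{Isolated and curve type}\label{sec:types}

It remains to solve the linear inequality $(*)$.

\begin{lemma}\label{lem:series}
A series $L\in\C\{s\}$ with $L(0)=0$ satisfies $(*)$ if and only if either
\begin{enumerate}
\item[(a)] $L(s)=iA(s^M)$ with $A\in\R\{s\}$, or
\item[(b)] $L$ has the form in Theorem \ref{thm:main}\textup{(2)}.
\end{enumerate}
On the rays near $0$ we have $\Re L=0$ in case \textup{(a)} and $\Re L>0$ in
case \textup{(b)}.
\end{lemma}

\begin{proof}
On a ray $s^M=\pm r^M$. So $\Re L=0$ there in case (a), while
$\Re L=r^{2MK}\Re L_1(s)>0$ for small $r$ in case (b). In both cases $(*)$
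holds.

Conversely, assume $(*)$ and write $L(s)=\sum_{j\geq1}a_js^j$, so that
\[
\Re L(r\omega)=\sum_{j\geq1}\Re(a_j\omega^j)\,r^j,\qquad \omega^{2M}=1.
\]
Let $m$ be the least index such that $\Re(a_m\omega^m)\neq0$ for some $\omega$,
with $m=\infty$ if there is none. For $j<m$, taking $\omega=1$ shows
$a_j\in i\R$, and then $\omega=e^{i\pi/M}$ shows $a_j\sin(\pi j/M)=0$. Hence
the terms of $L$ of degree less than $m$ add up to $iA(s^M)$, where $A$ has
real coefficients. If $m=\infty$, this is (a).

If $m<\infty$, then $(*)$ forces $\Re(a_m\omega^m)\geq0$ for every $\omega$,
and at least one of these inequalities is strict. Adding them gives
\[
\Re\Bigl(a_m\sum_{\omega^{2M}=1}\omega^m\Bigr)>0.
\]
The sum equals $2M$ if $2M$ divides $m$, and it vanishes otherwise. Therefore
$m=2MK$ with $K\in\N$, and $\Re a_m>0$. This is (b), with $A_0=A$ of degree
less than $2K$ and $L_1(0)=a_m$.
\end{proof}

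\mainthm*

\begin{proof}
The function $t\phi'(t)/(2Mi)=t^{2M}(1+O(t))$ has an analytic $2M$-th root
$s=t+O(t^2)$. The inverse function can be written as $t=se^{L(s)}$ with
$L\in\C\{s\}$ and $L(0)=0$. By the definition of $s$ we have
$d\phi=2Mi\,s^{2M}\,dt/t$, which equals $dw$ by \eqref{dw}. Both $\phi$ and $w$
vanish at $0$, so
\[
(ct^M,\phi(t))=\gamma_L(s).
\]

Next, for any $L$ that is a function of $s^M$, termwise integration in
\eqref{gamma} shows that $\gamma_L$ is a function of $s^M$ as well. It is then
not injective if $M\geq2$, which proves the last assertion of the theorem.

Since our curve avoids $U_2$, Theorem \ref{thm:rays} gives $(*)$, and exactly
one of the cases of Lemma \ref{lem:series} occurs. In case (a), injectivity
forces $M=1$. By Theorem \ref{thm:rays}, $\gamma_L(s)\in\partial U_2$ exactly
for real $s$, and these points form a real analytic arc because
$\gamma_L'(0)=(c,0)\neq0$. This is (1). In case (b), $\Re L>0$ on the rays, so
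$\gamma_L(s)\in\partial U_2$ only for $s=0$. This is (2).

Conversely, if $M$ and $L$ are as in (1) or (2), then $(*)$ holds by Lemma
\ref{lem:series}, and $\gamma_L$ avoids $U_2$ by Theorem \ref{thm:rays}.
\end{proof}

\begin{example}
Let $M=2$, so that the rays make up the real and imaginary axes. For the series
$L(s)=is^2+s^4+s^5$ of \cite[Example 3.2]{KPS} we have
$\Re L(\pm r)=r^4\pm r^5$ and $\Re L(\pm ir)=r^4$. Hence $\gamma_L$ avoids
$U_2$ and touches its boundary only at the origin. For $L(s)=is^2+is^3$ we have
$\Re L(\pm r)=0$ and $\Re L(\pm ir)=\pm r^3$. By Step 1 in Section
\ref{sec:rays}, this curve maps the real axis into $\partial U_2$, but it enters
$U_2$ along the negative imaginary axis. $\diamondsuit$
\end{example}

\begin{remark}
The exact condition for injectivity is also easy to find: $\gamma_L$ fails to
be injective near $0$ if and only if $L$ is a function of $s^d$ for some
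divisor $d>1$ of $M$. Such an $L$ makes $\gamma_L$ a function of $s^d$. For the
other direction, write $\gamma_L=(ct^M,\phi(t))$. If injectivity fails in every
neighborhood of $0$, the identity theorem gives $\phi(\zeta t)\equiv\phi(t)$
for some $M$-th root of unity $\zeta\neq1$. Then $s^{2M}=t\phi'(t)/(2Mi)$ is
unchanged by $t\mapsto\zeta t$. As $s=t+O(t^2)$, this substitution multiplies
$s$ by $\zeta$. So $L(\zeta s)=L(s)$, and we take $d$ to be the order of
$\zeta$. $\spadesuit$
\end{remark}

\section{A lower bound for isolated type}\label{sec:lower}

The application to bounded rational functions in \cite{KPS} rests on the
estimate $G\gtrsim|t|^{2M(K+1)}$ for curves of isolated type
\cite[Theorem 3.6]{KPS}. The two steps of Section \ref{sec:rays} give this
estimate together with the best constant.

\begin{corollary}
Let $L$ be of isolated type and set $\beta=2M\Re L_1(0)/(K+1)$. The inequality
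$G\geq b\,|t|^{2M(K+1)}$ holds for all small $t$ if $b<\beta$, and fails for
some arbitrarily small $t$ if $b>\beta$.
\end{corollary}

\begin{proof}
On the rays $\Re L=(\Re L_1(0)+o(1))\,r^{2MK}$ and $|t|=(1+o(1))\,r$.
Integrating \eqref{radial}, we find
\[
G=(\beta+o(1))\,|t|^{2M(K+1)}\quad\text{on the rays.}
\]
This settles the case $b>\beta$. For $b<\beta$, the function
$\widetilde G=G-b|t|^{2M(K+1)}$ is positive on the rays near $0$. It satisfies
\eqref{dG} with $|t|^{2M}$ replaced by
\[
|t|^{2M}-b(K+1)|t|^{2M(K+1)},
\]
which is still positive for small $t\neq0$. So Step 2 applies to
$\widetilde G$: its minimum over a small disk is attained at $0$ or on a ray.
Hence $\widetilde G\geq0$ near $0$.
\end{proof}

\end{document}
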